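\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}

\title{Monochromatic cycle partitions of graphs with few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Gy\'arf\'as and Pyber showed that every $r$-edge-coloured complete graph can be partitioned into a bounded number of monochromatic cycles. We show that, for every $\varepsilon>0$, some $n$-vertex graphs with only $n^{1+\varepsilon}$ edges have the same property, and that the best such graphs require $(r-1)/\varepsilon+O(r\log r)$ cycles. For two and three colours we find the exact exponent: the least number of edges that guarantees a partition into $k\geq 2r-1$ monochromatic cycles is $n^{1+1/m+o(1)}$, where $m=\lfloor (k-1)/(r-1)\rfloor$. The same estimates hold for covers by monochromatic paths.
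\end{abstract}

\section{Introduction}

The study of monochromatic covers goes back to the following result of Gerencs\'er and Gy\'arf\'as~\cite{GG}.

\begin{theorem}\label{thm:GG}
Every $2$-edge-coloured complete graph can be partitioned into two monochromatic paths.
\end{theorem}

Throughout, covers and partitions refer to the vertex set, and single vertices and edges count as cycles. Bessy and Thomass\'e~\cite{BT} proved Lehel's conjecture that the two paths can be replaced by two cycles. If all paths must have the same colour, then $\sqrt n$ of them cover $K_n$ for large $n$. This was conjectured by Erd\H{o}s and Gy\'arf\'as~\cite{EG} and proved by Pokrovskiy, Versteegen and Williams~\cite{PVW}. For $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} found a partition into $O(r^2\log r)$ cycles, which Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} improved as follows.

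\begin{theorem}\label{thm:GRSS}
For $r\geq2$ and sufficiently large $n$, every $r$-edge-coloured $K_n$ can be partitioned into at most $100r\log r$ monochromatic cycles.
\end{theorem}

These theorems use quadratically many edges to find a structure with at most $n$ edges. If we only want one monochromatic path on $n$ vertices, then a host graph with $O(n)$ edges suffices, by Beck's theorem on size-Ramsey numbers~\cite{Beck}. We study the corresponding question for partitions. Let $e_r(n,k)$ be the least number of edges in an $n$-vertex graph all of whose $r$-edge-colourings admit a partition into at most $k$ monochromatic cycles.

To our knowledge, the only previous subquadratic bounds come from random graphs. Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov~\cite{KMNSS} showed that, with high probability, every $r$-edge-colouring of $G(n,p)$ can be \emph{covered} by $O(r^8\log r)$ monochromatic cycles when $p\geq n^{-1/r+\varepsilon}$. Lang and Lo~\cite{LL} obtained a partition into $O(r^4\log r)$ cycles when $p\geq 2^9r^5n^{-1/(2r)}$, which gives hosts with $O(n^{2-1/(2r)})$ edges. The graph $G(n,p)$ cannot go below $n^{2-1/r}$ edges, since Bal and DeBiasio~\cite{BD} showed that it needs unboundedly many cycles when $p=o((\log n/n)^{1/r})$.

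A simple colouring shows that sparseness has a price. Let $D$ consist of a vertex $v$ of degree less than $n/3-3$ and its neighbours, and let $S$ be a set of $|D|+2$ further vertices. Colour an edge red if it contains $v$, or if it meets $S$ and avoids $D$. Colour all other edges blue. A monochromatic path through $v$ stays inside $D$, a blue path cannot cover $S$, and a red path has at most $2|S|+1<n-|D|$ vertices. Thus Theorem~\ref{thm:GG} fails in every graph with $o(n^2)$ edges.

In this paper we determine the trade-off between the number of edges and the number of cycles. First, for any number of colours, the exponent can be brought arbitrarily close to~$1$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_0$ such that for every $r\geq2$ there are $C$ and $n_0$ with the following property. If $n\geq n_0$ and $m$ is a positive integer with $n^{1/m}\geq\log n$, then there is an $n$-vertex graph with at most $Cmn^{1+1/m}$ edges, every $r$-edge-colouring of which can be partitioned into at most
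\[
(r-1)m+C_0r\log r
\]
monochromatic cycles.
\end{theorem}

The term $(r-1)m$ cannot be improved, even if we use paths and allow them to intersect.

\begin{theorem}\label{thm:lower}
Let $r\geq2$, $m\geq1$ and $k=(r-1)m$. If $G$ has $n$ vertices and at most $dn$ edges, where $n\geq(k+2)^{k+1}(4d+1)^{m-1}$, then $G$ has an $r$-edge-colouring that cannot be covered by $k$ monochromatic paths.
\end{theorem}

To compare the two theorems, let $p_r(n,d)$ be the least $k$ with $e_r(n,k)\leq dn$. For fixed $0<\varepsilon\leq1$ and large $n$, taking $m=\lceil1/\varepsilon\rceil$ in Theorem~\ref{thm:lower} and $m=\lfloor1/\varepsilon\rfloor+1$ in Theorem~\ref{thm:upper} gives
\[
\frac{r-1}{\varepsilon}<p_r(n,n^\varepsilon)\leq\frac{r-1}{\varepsilon}+O(r\log r).
\]
In particular, Theorem~\ref{thm:GRSS} holds, with a different absolute constant, in a graph with $n^{1+1/\log r}$ edges. Letting $m$ grow, we obtain for fixed $r$ that
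\[
p_r(n,d)=(r-1+o(1))\frac{\log n}{\log d}\qquad\text{whenever}\quad(\log n)^{\omega(1)}\leq d\leq n^{o(1)}.
\]

For two and three colours we can remove the additive error term, which determines the exponent of $e_r(n,k)$.

\begin{theorem}\label{thm:exact}
Let $r\in\{2,3\}$, $k\geq2r-1$ and $m=\lfloor(k-1)/(r-1)\rfloor$. There are $c,C>0$ such that for all sufficiently large $n$,
\[
cn^{1+1/m}\leq e_r(n,k)\leq Cn^{1+1/m}(\log n)^{(r-1)/m}.
\]
\end{theorem}

Together with~\cite{BT} and the colouring above, this shows that $e_2(n,k)=n^{1+1/(k-1)+o(1)}$ for every $k\geq2$. We do not know whether the logarithmic factor in Theorem~\ref{thm:exact} is needed.

The remaining gap for general $r$ is already present for complete graphs. Gy\'arf\'as conjectured that $r$ monochromatic paths always partition $K_n$ (see~\cite{survey}). Pokrovskiy~\cite{Pok} proved this for $r=3$, but Liu and Wu~\cite{LiuWu} disproved it for $r=4$, and Li and Wang~\cite{LiWang} showed that $(1-o(1))r\log\log r$ paths may be necessary. Hence the term $C_0r\log r$ in Theorem~\ref{thm:upper} cannot be replaced by $O(r)$, and Theorem~\ref{thm:exact} does not extend to large $r$.

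Our host graphs contain a sequence of rapidly shrinking vertex sets, each joined to the whole graph by a sparse random graph. Each set absorbs almost everything that the previous one left uncovered. The use of absorption here goes back to~\cite{EGP}, and the step of covering almost all of a small set through a random graph has a precursor in~\cite[Lemma~2.1]{KMNSS}, which uses $O(r^2)$ cycles. The main point of our argument is that such steps can be chained together at a cost of only $r-1$ cycles each.

\section{Preliminaries}

All colourings are edge-colourings with colours in $[r]$, and logarithms are natural. Paths and cycles may be empty, and a single vertex may be regarded as having any colour. An \emph{$i$-neighbour} is a neighbour along an edge of colour $i$, and an $i$-neighbour of a set is an $i$-neighbour of one of its elements. Constants implicit in $O(\cdot)$ may depend on $r$ from now on.

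A graph is \emph{$s$-joined} if there is an edge between any two disjoint sets of $s$ vertices. A pair $(X,Y)$ of disjoint sets is \emph{$s$-joined in colour $i$} if there is an edge of colour $i$ between any $s$ vertices of $X$ and any $s$ vertices of $Y$. We start with a well-known consequence of depth-first search (see~\cite{BKS,Pok}).

\begin{lemma}\label{lem:dfs}
Every graph can be partitioned into a path and two sets $U,W$ of equal size with no edges between them. Every bipartite graph with classes $X,Y$ of equal size can be partitioned into a path and sets $X_1,X_2\subseteq X$ and $Y_1,Y_2\subseteq Y$ such that, for $a=1,2$, we have $|X_a|=|Y_a|$ and there are no edges between $X_a$ and $Y_a$.
\end{lemma}

\begin{proof}
Start with all vertices in $W$. If the path is empty, or can be extended from its last vertex into $W$, move a suitable vertex from $W$ to the path. Otherwise move the last vertex of the path to $U$. There is never an edge between $U$ and $W$, and $|W|-|U|$ drops by one in each step, so we can stop when it is zero. In the bipartite case the path has even order, so it meets $X$ and $Y$ equally often. We may then take $X_1=U\cap X$, $Y_1=W\cap Y$, $X_2=W\cap X$ and $Y_2=U\cap Y$.
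\end{proof}

Suppose that $P_1,\dots,P_q$ are disjoint paths of colour $i$, each with at least $4s$ vertices, and that an edge of colour $i$ joins the last $2s$ vertices of each path to the first $2s$ vertices of the next, cyclically. These edges create a cycle of colour $i$ that misses fewer than $4s$ vertices of each path. We call this operation \emph{splicing}.

\begin{lemma}\label{lem:joined}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $|X|=|Y|$ and $(X,Y)$ is $s$-joined in colour $i$, then the edges of colour $i$ between $X$ and $Y$ contain a path missing fewer than $4s$ vertices of $X\cup Y$, and a cycle missing fewer than $8s$.
\item Every red-blue coloured $s$-joined graph contains a red path and a disjoint blue cycle which together miss fewer than $8s$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The path in (i) comes from Lemma~\ref{lem:dfs}. If it has at least $4s$ vertices, splice it with itself, and otherwise take the empty cycle. For (ii), apply Lemma~\ref{lem:dfs} to the red graph, and then (i) to the pair $(U,W)$, which is $s$-joined in blue.
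\end{proof}

To close the red path as well, we use a small connected dominating set. The idea is similar to the work of Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS} on domination in coloured complete graphs.

\begin{lemma}\label{lem:lehel}
Every red-blue coloured $s$-joined graph $G$ on at most $n$ vertices, where $n\geq3$, contains two disjoint monochromatic cycles which together miss $O(s\log n)$ vertices.
\end{lemma}

\begin{proof}
We may assume that $G$ has at least $14s$ vertices, so that it contains a monochromatic path on $3s$ vertices by Lemma~\ref{lem:joined}(ii). Starting with this path, we repeatedly modify a connected monochromatic subgraph $Z$. Let $X$ be the set of vertices outside $Z$ that send no edge of its colour to $Z$, and let $R=V(G)\setminus X$. As long as $|X|\geq12s$, we shall reduce $|X|$ by at least a quarter. In particular, we always have $|R|\geq3s$.

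Say that $Z$ is red. If some $s$-subset of $R$ has at least $|X|/4$ red neighbours in $X$, add it to $Z$. Otherwise every $s$-subset of $R$ has more than $3|X|/4-s\geq2|X|/3$ blue neighbours in $X$. Join two vertices of $R$ if they have a common blue neighbour in $X$. This auxiliary graph is $s$-joined, so it has a path on $s$ vertices by Lemma~\ref{lem:dfs}. Hence some $s$-set $S\subseteq R$ lies in a connected blue subgraph $Z'$ with fewer than $2s$ vertices.

Let $X'$ be the set of blue neighbours of $S$ in $X$. Every $s$-subset of $R$ has at least $|X|/3$ blue neighbours in $X'$. A set $R'\subseteq R$ of size at least $s$ contains at least $|R'|/(2s)$ disjoint $s$-sets, so some vertex of $X'$ has at least $|R'|/(6s)$ blue neighbours in $R'$. We can therefore greedily add at most $\lceil6s\log n\rceil$ vertices of $X'$ to $Z'$ so that all but fewer than $s$ vertices of $R$ have a blue neighbour in $Z'$. Replace $Z$ by $Z'$. The new set $X$ has size at most $|X|/3+s\leq3|X|/4$.

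There are $O(\log n)$ steps, each of which either adds at most $s$ vertices to $Z$ or resets its order to $O(s\log n)$. We thus end with $|Z|=O(s\log n)$ and $|X|<12s$, and we may assume that $Z$ is red. Apply Lemma~\ref{lem:joined}(ii) to $G-Z$, shorten the red path until neither end lies in $X$, and, if it still has an edge, close it through $Z$.
\end{proof}

We obtain $s$-joined graphs in the usual way.

\begin{lemma}\label{lem:random}
Let $n$ be large, $s\geq100\log n$ and $p=100\log n/s$. There is an $n$-vertex graph with at most $pn^2$ edges in which $p|X||Y|/2\leq e(X,Y)\leq2p|X||Y|$ for all disjoint sets $X,Y$ of size at least $s$.
\end{lemma}

\begin{proof}
In $G(n,p)$, a given pair with $s\leq|X|\leq|Y|=y$ fails with probability at most $2e^{-psy/12}\leq2n^{-8y}$ by Chernoff's inequality. Take a union bound, and use Markov's inequality for the number of edges.
\end{proof}

For arbitrary $r$ we need two known results. The first is the multicolour form of the sparse regularity lemma of Kohayakawa and R\"odl~\cite{Koh} (see also~\cite[Section~6]{LL}). The second is the case $\delta=e^{-r}$ of the main theorem of Di Braccio and Patel~\cite{DP}.

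\begin{lemma}\label{lem:regularity}
For all $\xi>0$ and integers $r,t_0$ there are $\lambda>0$ and $t_1$ with the following property. Let $0<p\leq1$, and let $G$ be an $r$-coloured graph on $N\geq t_1$ vertices with $e(X,Y)\leq2p|X||Y|$ for all disjoint $X,Y$ of size at least $\lambda N$. Then $V(G)$ has a partition into $t$ clusters whose sizes differ by at most one, where $t_0\leq t\leq t_1$, such that all but $\xi t^2$ pairs of clusters are \emph{regular}: passing to subsets containing at least a $\xi$-proportion of each cluster changes the density of each colour by at most $\xi p$.
\end{lemma}

\begin{lemma}\label{lem:DP}
There is an absolute constant $C_1$ such that, for $r\geq2$ and $t$ sufficiently large in terms of $r$, every $r$-coloured graph on $t$ vertices with minimum degree at least $(1-e^{-r})t$ can be partitioned into at most $C_1r\log r$ monochromatic cycles.
\end{lemma}

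We combine them by \L uczak's method of connected matchings~\cite{Luc}.

\begin{lemma}\label{lem:almost}
For fixed $r\geq2$ and $\varepsilon>0$ and all large $n$, there is an $n$-vertex graph with $O_\varepsilon(n\log n)$ edges such that, in every $r$-colouring, every set $W$ of at least $n/2$ vertices contains at most $C_1r\log r$ disjoint monochromatic cycles covering all but $\varepsilon n$ vertices of $W$.
\end{lemma}

\begin{proof}
Choose $\xi$ small and $t_0$ large in terms of $r$ and $\varepsilon$, and take $\lambda,t_1$ from Lemma~\ref{lem:regularity}. Use the graph from Lemma~\ref{lem:random} with $s=\lceil\mu n\rceil$, where $\mu$ is small in terms of $\lambda$ and $t_1$. Given a colouring and $W$, apply Lemma~\ref{lem:regularity} inside $W$. Let the clusters have size $a$ or $a+1$, and put $\sigma=\lceil\xi(a+1)\rceil$.

Each regular pair has density at least $p/(2r)>\xi p$ in some colour, so it is $\sigma$-joined in that colour. This defines an $r$-coloured graph on the clusters. Delete the at most $2\sqrt\xi\,t$ clusters that lie in more than $\sqrt\xi\,t$ irregular pairs, and apply Lemma~\ref{lem:DP} to the rest. After dropping at most one cluster from each cycle, we have at most $C_1r\log r$ monochromatic paths of even order.

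Let $V_1\dots V_{2q}$ be one of them. Take two disjoint sets of size $\lfloor a/2\rfloor$ in each cluster. Lemma~\ref{lem:joined}(i) gives disjoint paths $P_b,P'_b$ of the appropriate colour that alternate between $V_{2b-1}$ and $V_{2b}$, each with more than $2\lfloor a/2\rfloor-4\sigma\geq4\sigma$ vertices. Any $2\sigma$ consecutive vertices of such a path include $\sigma$ from each of its clusters, so we can splice $P_1,\dots,P_q,P'_q,\dots,P'_1$ into a cycle. In total we miss at most $(2\sqrt\xi\,t+C_1r\log r)(a+1)+t(8\sigma+2)\leq\varepsilon n$ vertices.
\end{proof}

The following structure replaces the triangle cycles of~\cite{EGP}. A vertex set $F$ is \emph{flexible} in colour $c$, with \emph{spare set} $A_0\subseteq F$, if for every $B\subseteq A_0$ the edges of colour $c$ inside $F\setminus B$ contain a Hamilton cycle, as well as a Hamilton path between any two vertices.

\begin{lemma}\label{lem:flexible}
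For every $r$ there is $\beta=\beta(r)\in(0,1)$ such that for all $h\geq3/\beta$ there is a graph with $h$ vertices and at most $h$ edges, every $r$-colouring of which contains a flexible set with at least $\beta h$ spare vertices.
\end{lemma}

\begin{proof}
Han, Jenssen, Kohayakawa, Mota and Roberts~\cite{HJKMR} proved that there is a graph with $O(\ell)$ edges in which every $r$-colouring contains a monochromatic sixth power of a path on $\ell$ vertices. Take $\ell=2\lceil\beta h\rceil$. If $\beta$ is small, this graph has at most $h$ edges and at most $h$ non-isolated vertices. Let $F$ be the vertex set of the path, and let $A_0$ consist of every second vertex. For $B\subseteq A_0$, the set $F\setminus B$ is spanned by a monochromatic cube of a path, and it has at least three vertices. It remains to recall that the cube of a connected graph has a Hamilton path between any two vertices~\cite{Kar}.
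\end{proof}

Finally, we show how to join up many paths through a common set of neighbours. A set $X$ disjoint from $A$ is \emph{$(i,s)$-attached} to $A$ if every vertex of $X$ has at least two $i$-neighbours in $A$, and every $s$-subset of $X$ has at least $|A|/(4r)$ $i$-neighbours in $A$. It will be important that the next lemma loses nothing when $s=1$.

\begin{lemma}\label{lem:link}
Let $X$ be $(i,s)$-attached to $A$, and let $\cP$ be a family of disjoint non-empty paths of colour $i$ that avoid $A$ and have both ends in $X$. Let $Y\subseteq A$ satisfy $|Y|+3|\cP|<|A|/(8r)$. Then there are at most $16r$ disjoint paths of colour $i$, each of the form $a_0Q_1a_1\dots Q_ta_t$ with $a_0,\dots,a_t\in A\setminus Y$ and $Q_1,\dots,Q_t\in\cP$, which use all but at most $9r(s-1)$ members of $\cP$.
\end{lemma}

\begin{proof}
In this proof, a neighbour means an $i$-neighbour in $A$. Declare the vertices of $Y$ \emph{spent}. For each member of $\cP$ in turn, try to reserve distinct unspent neighbours for its two ends, and declare them spent. If this fails, then one of the ends has at most one unspent neighbour. Any $s$ such ends would have at most $|Y|+2|\cP|<|A|/(4r)$ neighbours in total, so at most $s-1$ members fail. Discard them, and call the others \emph{unvisited}.

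We now run a depth-first search in rounds. Each round maintains a path $Q_1a_1\dots a_{t-1}Q_t$, called the stack, which is empty at the start of the round. If the stack is empty, place an unvisited member on it. Otherwise let $v$ be its last vertex. If $v$ and an end of an unvisited member $Q$ have a common unspent neighbour $a$, append $a$ and $Q$ and declare $a$ spent. If not, remove the last member from the stack, together with the vertex of $A$ before it (which remains spent), and call both this member and $v$ \emph{finished}. A round ends once it has finished $s$ members. The search ends as soon as no member is unvisited.

Fewer than $|A|/(8r)$ vertices are ever spent. Hence, at the end, any $s$ finished vertices have more than $|A|/(8r)$ unspent neighbours. Two vertices finished in different rounds have no common unspent neighbour, because the later one was an end of an unvisited member when the earlier one was finished. So fewer than $8r$ rounds finish $s$ members, and there are at most $8r$ rounds in all.

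From each round, keep the final stack and one finished member, where these exist, and discard the at most $s-1$ other finished members. Extend each path that we keep by the neighbours reserved for its ends. We have discarded at most $(8r+1)(s-1)$ members.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

The extremal colouring for covers by paths of one colour (see~\cite{EG,PVW}) uses the fact that a path cannot visit a large set often if it must pass through a small set between visits. We apply this idea at $m$ scales.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
At least $n/2$ vertices have degree at most $4d$. From these we choose sets $S_{j,i}$, for $j\in[m]$ and $i\in[r-1]$, in lexicographic order. Let $D_0=\emptyset$, and let $D_j$ consist of the vertices that lie in, or have a neighbour in, some $S_{j',i}$ with $j'\leq j$. Put
\[
X_{j,i}=D_{j-1}\cup S_{j,1}\cup\dots\cup S_{j,i-1},
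\]
and let $S_{j,i}$ consist of $k(|X_{j,i}|+1)+1$ vertices of degree at most $4d$ outside $X_{j,i}$. Then
\[
|X_{j,i}\cup S_{j,i}|+1\leq(k+2)(|X_{j,i}|+1)\quad\text{and}\quad|D_j|+1\leq(4d+1)(|X_{j,r-1}\cup S_{j,r-1}|+1).
\]
So we always have $|X_{j,i}\cup S_{j,i}|+1\leq(k+2)^k(4d+1)^{m-1}\leq n/(k+2)$, and all these choices are possible. Moreover, the union $S$ of the sets $S_{j,i}$ satisfies $n-|S|>k(|S|+1)$.

Give an edge the label $(j,i)$ and the colour $i$ if it meets $S_{j,i}$ and avoids $X_{j,i}$. Since $X_{j,i}$ contains all earlier sets, no edge receives two labels. Give all other edges the label $*$ and the colour $r$. Edges with label $(j,i)$ lie inside $D_j\setminus D_{j-1}$, so all edges of a monochromatic path have the same label.

Consider $k$ monochromatic paths. One of the $k+1$ labels appears on none of them. If it is $(j,i)$, then on each path all neighbours of vertices of $S_{j,i}$ lie in $X_{j,i}$. Each path then covers at most $|X_{j,i}|+1$ vertices of $S_{j,i}$, so $S_{j,i}$ is not covered. If the missing label is $*$, then every edge of every path meets $S$. Each path then covers at most $|S|+1$ vertices outside $S$, so $V(G)\setminus S$ is not covered.
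\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:exact}}

Fix $r\geq2$ and take $\beta$ from Lemma~\ref{lem:flexible}. Put
\[
M=32r+2\qquad\text{and}\qquad\alpha=\frac{\beta}{2r}(8r)^{-rM},
\]
and let $K$ be an integer that is sufficiently large in terms of $r$ and $\alpha$. We call $H\subseteq V(G)$ an \emph{$s$-hub} if the following hold in every $r$-colouring of $G$.
\begin{enumerate}[label=(H\arabic*)]
\item $H$ contains a flexible set with at least $\beta|H|$ spare vertices.
\item For every $A\subseteq H$ with $|A|\geq\alpha|H|$, there are disjoint sets $X_1,\dots,X_r$ covering all but at most $s-1$ vertices of $V(G)\setminus A$ such that each $X_i$ is $(i,s)$-attached to $A$.
\end{enumerate}
A \emph{tower} is a sequence of disjoint sets $H_1,\dots,H_m$, where $H_j$ is an $s_j$-hub, such that
\[
s_m=1,\qquad|H_m|\geq K^2,\qquad\text{and}\qquad K^2s_j\leq|H_{j+1}|\leq|H_j|/K\quad\text{for }j<m.
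\]
Note that $K^2s_j\leq|H_j|$ for all $j$, and that a tower remains a tower when edges are added to $G$. We first show that towers need few edges.

\begin{lemma}\label{lem:tower}
Let $n$ be large in terms of $r$, and let $\rho,m,h$ be positive integers with $\rho\geq\log n$ and $K^2\leq h\leq\min\{n/2,\rho^m\}$. There is an $n$-vertex graph with $O(m\rho n)$ edges that contains a tower of at most $m$ hubs with $|H_1|=h$ and $s_1\leq\max\{1,h/\rho\}$.
\end{lemma}

\begin{proof}
Put $h_1=h$. If $h_j\leq K^2\rho$, set $s_j=1$ and stop. Otherwise set $s_j=\lfloor h_j/(K^2\rho)\rfloor$ and $h_{j+1}=K^2s_j\leq h_j/\rho$. This produces at most $m$ numbers $h_j$, with sum at most $n$, that satisfy the inequalities required of a tower. Choose disjoint sets $H_j$ of these sizes. As $h_j/s_j\leq2K^2\rho$, it suffices to turn each $H=H_j$ into an $s$-hub, where $s=s_j$, using $O(n|H|/s)$ edges.

We ensure (H1) by placing the graph from Lemma~\ref{lem:flexible} on $H$. For (H2), let $\eta=\alpha/(4r)$ and $p=\min\{1,12/(\eta^2s)\}$, and form a graph $J$ by including each pair that meets $H$ independently with probability $p$. We claim that with probability greater than $1/2$,
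\begin{equation}\label{eq:hub}
\bigl|e_J(S,B)-ps|B|\bigr|\leq\eta ps|H|
\end{equation}
for all $B\subseteq H$ and all $s$-sets $S$ disjoint from $B$. This is clear if $p=1$. Otherwise $s>1$, so $|H|\geq s\log n$ and there are at most $2^{|H|}n^s\leq e^{2|H|}$ pairs $(S,B)$. By Chernoff's inequality, each fails with probability at most $2e^{-\eta^2ps|H|/3}=2e^{-4|H|}$, which proves the claim. By Markov's inequality, we can fix $J$ satisfying~\eqref{eq:hub} with at most $2pn|H|=O(n|H|/s)$ edges.

Now fix a colouring and a set $A$ as in (H2), so that $\eta|H|\leq|A|/(4r)$. By~\eqref{eq:hub}, all but at most $s-1$ vertices outside $A$ send at least $p|A|/2$ edges of $J$ to $A$. Put each such vertex into one set $X_i$ for which at least $p|A|/(2r)$ of these edges have colour $i$. Since $p\geq1/s$, this number is at least $\alpha K^2/(2r)\geq2$. Finally, if $S\subseteq X_i$ has size $s$ and $B$ is its set of $i$-neighbours in $A$, then
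\[
ps\frac{|A|}{2r}\leq e_J(S,B)\leq ps\left(|B|+\frac{|A|}{4r}\right),
\]
so $|B|\geq|A|/(4r)$.
\end{proof}

Given disjoint sets $T_1,\dots,T_r$, we call a path \emph{good} if, for some $i$, it has colour $i$ and both its ends lie in $T_i$. The following proposition is the core of the paper. In each hub we find a set whose vertices can be linked to one another in every relevant colour, so that the hub needs only one cycle of each colour. One of these cycles can be left open and handed to the next hub as a good path.

\begin{proposition}\label{prop:absorb}
Let $G$ be an $r$-coloured graph with a tower $H_1,\dots,H_m$, and let $W\subseteq V(G)$ contain all its hubs. Write $h=|H_1|$ and $s=s_1$. There are disjoint sets $Z,T_1,\dots,T_r\subseteq W$ with $|Z|\leq2h$, covering all but at most $K(s-1)$ vertices of $W$, which have the following property. Suppose that we are given
\begin{enumerate}[label=\upshape(\roman*)]
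\item a set $L\subseteq W$ of at most $h/K$ vertices,
\item a family $\cP$ of at most $h/K$ good paths inside $W$, each with at most $h/(K^2s)$ vertices, and
\item a path $P$ in $G$ that is good or empty,
\end{enumerate}
such that $Z$, $L$, $P$ and the members of $\cP$ are pairwise disjoint. Then $Z\cup L\cup V(\cP)\cup V(P)$ can be partitioned into at most $(r-1)m+1$ monochromatic cycles.
\end{proposition}

\begin{proof}
We use induction on $m$. By (H1), there is a set $F\subseteq H_1$ that is flexible in some colour $c$, with a spare set $A_0$ of size at least $\beta h$.

If $m=1$, put $Z'=\emptyset$ and $A=A_0$. If $m>1$, apply the induction hypothesis to $H_2,\dots,H_m$ and $W'=W\setminus(F\setminus A_0)$, obtaining sets $Z',T'_1,\dots,T'_r$. At most $2|H_2|+Ks_2\leq3h/K\leq\beta h/2$ vertices of $A_0$ lie outside $T'_1\cup\dots\cup T'_r$. So there is a colour $\gamma$ for which $A=A_0\cap T'_\gamma$ has size at least $\beta h/(2r)$. When $m=1$, no colour is designated as $\gamma$.

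\medskip\noindent\emph{Choosing the sets.}
We repeatedly shrink $A$ while building disjoint monochromatic paths on $2s-1$ vertices, called \emph{spines}, at most $M$ in each colour. The spines will lie in $W$ and avoid $A$, $Z'$ and $F\setminus A_0$. We maintain the property that
\begin{equation}\label{eq:spine}
\text{every vertex of $A$ has an $i$-neighbour on every spine of colour $i$.}
\end{equation}
Each new spine will shrink $A$ by a factor of at most $8r$, so $|A|\geq\alpha h\geq\alpha K^2s$ throughout.

At each step, let $Z$ be the union of $F$, $Z'$ and the spines built so far, and let $X_1,\dots,X_r$ be given by (H2) for the current $A$. Suppose that some colour $i$ has fewer than $M$ spines and that $X_i$ has more than $25r(s-1)$ vertices in $W\setminus Z$. Apply Lemma~\ref{lem:link} to $25r(s-1)+1$ of these vertices, regarded as paths, with $Y=\emptyset$. More than $16r(s-1)$ of them are used, so one of the resulting paths uses at least $s$. It has a subpath $x_1a_1x_2\dots a_{s-1}x_s$ with $x_1,\dots,x_s\in X_i$, which we take as a new spine. Replace $A$ by the set of $i$-neighbours of $\{x_1,\dots,x_s\}$ in $A$ that are not on this spine. This set has size at least $|A|/(4r)-s\geq|A|/(8r)$, and~\eqref{eq:spine} still holds.

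When there is no such colour, we stop and keep the current sets $A$, $Z$ and $X_1,\dots,X_r$. Let $q_i$ be the number of spines of colour $i$. Put $T_i=X_i\cap(W\setminus Z)$ if $q_i=M$, and $T_i=\emptyset$ otherwise. Then $|Z|\leq h+2|H_2|+2rMs\leq2h$, where $H_2=\emptyset$ if $m=1$. Also,
\begin{equation}\label{eq:untyped}
|W\setminus(Z\cup T_1\cup\dots\cup T_r)|\leq(25r^2+1)(s-1)\leq K(s-1).
\end{equation}

\medskip\noindent\emph{Forming the pieces.}
Let $L$, $\cP$ and $P$ be as in the statement. We construct disjoint monochromatic paths with both ends in $A$, which we call \emph{pieces}. If $P$ is not empty, extend it in its colour by two distinct vertices of $A$, one at each end. This is the first piece.

Next, for each $i$, apply Lemma~\ref{lem:link} to the members of $\cP$ with ends in $T_i$. The unused members have at most $9r^2s\cdot h/(K^2s)\leq h/K$ vertices in total, and we add these vertices to $L$. Then, for each $i$, apply Lemma~\ref{lem:link} to the vertices of $L\cap T_i$. In each application, $Y$ is the set of vertices of $A$ used so far. Every application uses at most two vertices of $A$ for each path given to it, and at most $3h/K$ paths are given in total. So the hypothesis of the lemma holds, because $2+9h/K<\alpha h/(8r)$. All the resulting paths are pieces.

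Reserve two unused vertices $a,a'\in A$ as the ends of one further piece $P_F$ of colour $c$, to be specified shortly. There are now at most $32r+2=M$ pieces of each colour, and $P_F$ is the only possible piece of a colour $i$ with $q_i<M$. Add unused vertices of $A$ as one-vertex pieces until there are exactly $q_i$ pieces of each colour $i\neq\gamma$ and exactly $q_\gamma+1$ pieces of colour $\gamma$. The only exception is that, if $c\neq\gamma$ and $q_c=0$, then colour $c$ has the single piece $P_F$.

Let $F^*$ consist of the vertices of $F$ that do not lie in $Z'$, on a spine or on a piece other than $P_F$. Then $F\setminus F^*\subseteq A_0$, so we can take $P_F$ to be a path of colour $c$ from $a$ to $a'$ with vertex set $F^*$. In the exceptional case, we take a cycle of colour $c$ with vertex set $F^*$ instead.

\medskip\noindent\emph{Linking the pieces.}
By~\eqref{eq:spine}, any two vertices of $A$ can be linked in colour $i$ through a non-empty subpath of any spine of colour $i$. For each $i\neq\gamma$ with $q_i\geq1$, we use the $q_i$ spines of colour $i$, once each, to link the $q_i$ pieces of that colour into a cycle. (If there is just one piece and it is a single vertex, the cycle is an edge from this vertex to the spine.) If $m>1$, we similarly use the $q_\gamma$ spines of colour $\gamma$ to link the $q_\gamma+1$ pieces of that colour into a path $P'$.

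Let $L'$ be the set of vertices of $Z\cup L\cup V(\cP)\cup V(P)$ that are still uncovered and do not lie in $Z'$. It consists of vertices counted in~\eqref{eq:untyped}, vertices of $L$ left over by Lemma~\ref{lem:link}, and at most $2s-2$ vertices from each spine. Hence
\[
|L'|\leq(25r^2+1+9r^2+2rM)(s-1)\leq K(s-1).
\]
If $m=1$, then $s=1$. So $L'$ and $Z'$ are empty, and our at most $r$ cycles form the required partition.

If $m>1$, we have formed at most $r-1$ cycles. We have $L'\subseteq W'\setminus Z'$ and $|L'|\leq|H_2|/K$. The path $P'$ avoids $Z'\cup L'$, has colour $\gamma$, and has both ends in $A\subseteq T'_\gamma$. By the induction hypothesis, $Z'\cup L'\cup V(P')$ can be partitioned into at most $(r-1)(m-1)+1$ further monochromatic cycles, as required.
\end{proof}

The general upper bound now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:tower} with $\rho=\lceil n^{1/m}\rceil$ and $h=\lfloor n/4\rfloor$, and Lemma~\ref{lem:almost} with $\varepsilon=1/(5K)$. Let $G$ be the union of the two graphs on a common vertex set. It has $O(mn^{1+1/m})$ edges.

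Given a colouring, take $Z$ from Proposition~\ref{prop:absorb} with $W=V(G)$. Since $|Z|\leq n/2$, at most $C_1r\log r$ disjoint monochromatic cycles in $G-Z$ cover all of its vertices except for a set $L$ of size at most $\varepsilon n\leq h/K$. By the proposition, $Z\cup L$ can be partitioned into at most $(r-1)m+1$ monochromatic cycles.
\end{proof}

For Theorem~\ref{thm:exact} we can afford only $r-1$ cycles outside the tower. We therefore use the fact that the tower absorbs good paths at no cost.

\begin{lemma}\label{lem:top}
Let $r\in\{2,3\}$ and $4\leq\ell\leq s\leq n$. Let $G$ be an $r$-coloured $s$-joined graph on $n$ vertices, and let $T_1,\dots,T_r$ be disjoint vertex sets. Then $T_1\cup\dots\cup T_r$ can be partitioned into good paths with between $\ell/2$ and $\ell$ vertices each, at most $r-1$ monochromatic cycles, and a set of $O(s(\log n)^{r-2})$ vertices.
\end{lemma}

\begin{proof}
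Take a maximal family of disjoint good paths of the stated orders in $T_1\cup\dots\cup T_r$, and let $U_i$ be the uncovered part of $T_i$. Put $\sigma=7s$. We claim that for all $i$ and $j$, possibly equal,
\begin{equation}\label{eq:star}
\text{any disjoint $\sigma$-sets $X\subseteq U_i$, $Y\subseteq U_j$ are joined by an edge of colour other than $i,j$.}
\end{equation}
No path of colour $i$ on $\ell$ vertices alternates between $X$ and $Y$, since deleting at most one vertex at each end would give a good path to add to the family. So Lemma~\ref{lem:dfs} yields subsets of $X$ and $Y$ of size $3s$ with no edge of colour $i$ between them. The same argument for colour $j$ yields subsets of size $s$ with no edge of colour $i$ or $j$ between them. As $G$ is $s$-joined, \eqref{eq:star} follows.

If $r=2$, then~\eqref{eq:star} shows that one of the sets, say $U_2$, has fewer than $\sigma$ vertices. It also shows that any two disjoint subsets of $U_1$ are $\sigma$-joined in colour $2$. Applying Lemma~\ref{lem:joined}(i) to two such subsets of size $\lfloor|U_1|/2\rfloor$ completes this case.

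Now let $r=3$. For $\{i,j,k\}=\{1,2,3\}$, the pair $(U_i,U_j)$ is $\sigma$-joined in colour $k$, and the edges of colours $j$ and $k$ form a $\sigma$-joined graph on $U_i$. Discard each $U_i$ that has fewer than $16\sigma$ vertices. If at most one set remains, we are done by Lemma~\ref{lem:lehel}.

Otherwise, for each pair of remaining sets $U_i,U_j$, remove $8\sigma$ vertices from both. By Lemma~\ref{lem:joined}(i), these vertices contain three disjoint paths of colour $k$ and order $4\sigma$ that alternate between the two sets. Call them \emph{connectors}. Any three or fewer disjoint paths of colour $k$ in what is left of $U_i\cup U_j$ can be merged into one cycle at a loss of $O(\sigma)$ vertices. Indeed, we drop the paths with fewer than $4\sigma$ vertices, put a connector after each of the others, and splice. This is possible because any $2\sigma$ vertices of a path include $\sigma$ from one of the two sets, while any $2\sigma$ consecutive vertices of a connector include $\sigma$ from the other. From now on, $U_i$ denotes the set after these removals.

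If two sets remain, say $U_1$ and $U_2$ with $|U_1|\geq|U_2|$, put $Y_2=U_2$ and $Y_3=\emptyset$. If three remain, use Lemma~\ref{lem:joined}(ii) to cover all but $8\sigma$ vertices of each $U_i$ by two disjoint paths, one in each colour other than $i$. Let $x_i$ be the total order of the paths of colour $i$. Since $\sum_ix_i\leq\sum_i|U_i|$, we may assume by symmetry that $x_1\leq|U_1|$. Keep only the path of colour $3$ in $U_2$ and the path of colour $2$ in $U_3$, and let $Y_2\subseteq U_2$ and $Y_3\subseteq U_3$ be the vertex sets of the two paths of colour $1$.

In both cases $|Y_2|+|Y_3|\leq|U_1|$, so we can pair $Y_2$ and $Y_3$ with disjoint subsets of $U_1$ of the same sizes. Up to $O(\sigma)$ vertices, Lemma~\ref{lem:joined} lets us cover the first pair by a path of colour $3$, the second pair by a path of colour $2$, and the rest of $U_1$ by a path of colour $3$ and a cycle of colour $2$. Merge the at most three paths of colour $3$, which lie in $U_1\cup U_2$, into one cycle. If only two sets remained, we are done. Otherwise open the cycle of colour $2$ into a path, and merge the three paths of colour $2$, which lie in $U_1\cup U_3$, into a second cycle.
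\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $k\leq(r-1)(m+1)$, the lower bound follows from Theorem~\ref{thm:lower} with $m+1$ in place of $m$.

For the upper bound, note that $m\geq2$. Let $D$ be a large constant, and put
\[
\rho=\left\lceil\bigl(n(\log n)^{r-1}\bigr)^{1/m}\right\rceil,\qquad h=\rho^{m-1},\qquad s=\left\lfloor\frac{h}{D(\log n)^{r-2}}\right\rfloor,\qquad\ell=\left\lceil\frac{2Kn}{h}\right\rceil.
\]
Then $\rho\leq h=o(n)$ and $\ell=O(\rho/(\log n)^{r-1})$, so $4\leq\ell\leq\min\{s,\rho/K^2\}$ for large $n$. Lemma~\ref{lem:random} gives an $s$-joined graph with $O(n^2\log n/s)=O(\rho n)$ edges. Lemma~\ref{lem:tower} gives a graph with $O(m\rho n)$ edges containing a tower of at most $m-1$ hubs, with $|H_1|=h$ and $s_1\leq h/\rho$. Their union $G$ has the required number of edges.

Given a colouring of $G$, take $Z,T_1,\dots,T_r$ from Proposition~\ref{prop:absorb} with $W=V(G)$, and apply Lemma~\ref{lem:top}. We obtain at most $r-1$ monochromatic cycles and a family $\cP$ of at most $2n/\ell\leq h/K$ good paths, each with at most $\ell\leq\rho/K^2\leq h/(K^2s_1)$ vertices. The set $L$ of remaining vertices outside $Z$ satisfies
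\[
|L|\leq Ks_1+O(s(\log n)^{r-2})\leq Kh/\rho+O(h/D)\leq h/K,
\]
provided that $D$ and $n$ are large. By Proposition~\ref{prop:absorb}, $Z\cup L\cup V(\cP)$ can be partitioned into at most $(r-1)(m-1)+1$ monochromatic cycles. Altogether we have used at most $(r-1)m+1\leq k$ cycles.
\end{proof}

\end{document}
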